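# Competitive Location in High Dimensions: Half Cells and the Value of the One-Round Voronoi Game

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Euclidean *one-round Voronoi game*, White places $n$ points, Black replies with $k$ points, and each player scores the demand that is closer to them. Cheong, Har-Peled, Linial and Matoušek proved that for large $k=n$, Black beats one half by some positive margin in a cube of any dimension $d\ge2$. We determine this margin in the limit of high dimension, for every demand distribution with a density. If first $n$ and then $d$ tends to infinity, the value of the game for Black tends to $5/9$. More generally, for $k=\lfloor\kappa n\rfloor$ it tends to $\kappa/(1+\kappa)$ if $\kappa\le1/2$, to $(1+4\kappa)/9$ if $1/2\le\kappa\le2$, and to $1$ if $\kappa\ge2$. In particular, the threshold for a black win is $\kappa=7/8$.

**Keywords:** competitive location, Voronoi game, leader–follower problem, half cells, high-dimensional geometry

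## 1 Introduction

Choosing locations when a competitor will respond is a basic problem in economics, operations research and computational geometry. The locations need not be geographic. A product with many attributes, or a political platform covering many issues, is a point in a space of high dimension. It is therefore natural to ask how much a leader loses by committing first when the dimension is large.

We consider this question for the *one-round Voronoi game* with Euclidean distances. The first player, *White*, places $n$ points. The second player, *Black*, sees them and places $k$ points. Every customer goes to the nearest point, and each player wants as large a share of the demand as possible. For $k=n$ and uniform demand, White wins on a segment. In a cube of dimension $d\ge2$, Cheong et al. [5] showed that Black secures $1/2+\alpha$ for large $n$, with some $\alpha=\alpha(d)>0$. Their theorem leaves the size of the margin open. To our knowledge, no matching strategy for White was known, nor was it known whether the margin vanishes as $d$ grows.

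Our starting point is the *half-cell argument*, with which Byrne, Fekete, Kalcsics and Kleist [3] decided the winner for Manhattan distances in a rectangle. A black point next to a white one takes half of its Voronoi cell. This gives Black a strategy. It also gives a yardstick against which black points can be measured one at a time. We use the argument in both ways. In high dimension, a black point that moves away from its white neighbour takes less than half of that neighbour's cell, but it also attracts demand from other cells. A reflection in the bisector gives the exact rate of exchange between these two gains (Lemma 7).

Let

$$
f(\kappa):=\begin{cases}\kappa/(1+\kappa) & 0\le\kappa\le 1/2,\\ (1+4\kappa)/9 & 1/2\le\kappa\le2,\\ 1&\kappa\ge2.\end{cases}
$$

This function is continuous, non-decreasing and concave. For large $d$, and $n$ large in terms of $d$ and the demand distribution, we prove two matching statements.

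- White can place $n$ points so that no set of $\kappa n$ black points scores more than $f(\kappa)+o(1)$.
- Against any $n$ white points, Black can score $f(\kappa)-o(1)$ with $\kappa n$ points.

Thus the value for $k=n$ tends to $f(1)=5/9$; see Theorem 12. Black's strategy is easy to describe. On one third of the board he takes both halves of every white cell, which costs $2n/3$ points. He scatters the other $n/3$ points over the rest of the board, where they face $2n/3$ white points and win one third. In total he scores $1/3+2/9=5/9$.

## 2 Related Work

### 2.1 Competitive Facility Location

The subject goes back to Hotelling [9]. In Hakimi's terminology [7], White solves a $(k|n)$-centroid problem and Black solves a medianoid problem. Chawla et al. [4] bound the leader's share for arbitrarily distributed demand in $\mathbb R^d$. With one facility per player and a finite set of feasible locations, the worst case is $1/(d+1)$. Our result shows that for a demand density and many facilities, the leader's share stays bounded away from zero as $d$ grows.

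### 2.2 The Voronoi Game

Ahn et al. [1] introduced the game and analysed it on a segment and on a circle. The closest predecessor of our result is the theorem of Cheong et al. [5] quoted above. Their strategy already combines random points with points that take over white cells. What is new here is the exact evaluation of such a combination, and a strategy for White showing that nothing does better.

Fekete and Meijer [6] decided the winner in Euclidean rectangles, and Byrne et al. [3] did so for Manhattan distances. Both papers use half cells, and Lemma 1 below is their device. These results concern who wins, not by how much. For finitely many customers, de Berg and van Wordragen [2] bound the leader's share against a single black point, and Maharaj [12] studies unequal numbers of facilities on a line.

### 2.3 Gaussian Comparison

We need an estimate for rare Gaussian events (Lemma 4). It is a one-sided, approximate relative of Šidák's inequality [16], and we prove it by the standard normal comparison method [10, 14]. We claim no novelty for this tool. Mulgund [13] gives a sharp comparison for equal thresholds, and Hoehner and Kur [8] apply Šidák's inequality to partial coverings of spheres. The idea that random displacement forces Poisson-like behaviour among the leading competitors comes from Liggett [11] and from Ruzmaikina and Aizenman [15].

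## 3 Preliminaries

### 3.1 The Game

An instance consists of a board $R\subseteq\mathbb R^d$, integers $n$ and $k$, and a probability measure $\nu$ that has a density and is carried by the interior of $R$. For disjoint finite sets $P,P'$, let

$$D(P,P'):=\{x\in\mathbb R^d\mid \operatorname{dist}(x,P)<\operatorname{dist}(x,P')\}.$$

White chooses a set $W\subset R$ of $n$ points, and then Black chooses a set $B\subset R\setminus W$ of $k$ points. Ties form a null set. The *value* of the game is

$$v(n,k):=\inf_W\sup_B\ \nu(D(B,W)).$$

Additional points never harm their owner, so we allow both players to use fewer points.

**Lemma 1.** *Let $W$ be a finite subset of a cube $C$, and let $W'\subseteq W$. With at most $2|W'|$ points of $C\setminus W$, Black can win the parts in $C$ of all Voronoi cells of $W'$, up to an arbitrarily small volume.*

*Proof.* Fix a unit vector $u$. For $w\in W'$, the points $w\pm\delta u$ win the two halves of the cell of $w$, apart from a slab of width $\delta$. Replace each of these points by its nearest point in $C$. This does not increase its distance to any point of $C$. If the result lies in $W$, then the original point won nothing in $C$ and can be dropped. Finally, let $\delta$ be small. ∎

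A slightly perturbed grid gives the following.

**Observation 2.** *In a fixed cube $C$, a player can place $\lceil\sqrt n\rceil$ points, avoiding any given finite set, so that every $x\in C$ is within distance $r_n$ of one of them, where $r_n\to0$ as $n\to\infty$. The opponent can then win $x$ only with a point within distance $r_n$ of $x$.*

We call such points *guards*.

### 3.2 Levels, Weights and Ranks

Let $\mu$ be Lebesgue measure, normalized so that a ball of radius $r$ has measure $r^d$. We write $\varphi$ for the standard normal density and $\Psi(t):=\int_t^\infty\varphi$.

We look at a configuration from a base point $y$ and then move $y$ by a small random vector. The size of the move is governed by a large parameter $L$. A term $o_L(1)$ tends to zero as $L\to\infty$. A term $o_d(1)$ tends to zero as $d\to\infty$ with $L$ fixed. Both are uniform in $n$, in $y$ and in all point sets. Put

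$$I:=\left[\tfrac{L^2}{2}-L^{3/2},\ \tfrac{L^2}{2}+L^{3/2}\right]\subseteq[0,L^2],\qquad Z:=\tfrac12\ln L .$$

The *level* of a point $p$, seen from $y$, is

$$a_p=a_p(y):=\tfrac d2\left(|y-p|^2-1\right).$$

We call $p$ *visible* if $a_p\in I$. Its *weight* is $\omega_p:=\omega(a_p)$, where

$$\omega(a):=\frac1L\,\varphi\!\left(\frac{a+L^2/2}{L}\right)\ \text{ for } a\in I,\qquad \omega(a):=0\ \text{ otherwise.}$$

Note that $\omega\le1/L$ and that $\omega$ decreases on $I$. Let $g$ be a standard Gaussian vector in $\mathbb R^d$. We define the moved point $x$ and the *rank* $X_p$ of $p$ by

$$x:=y+\tfrac Ld\,g,\qquad X_p:=a_p+\tfrac{L^2}2+L\langle g,y-p\rangle .$$

**Observation 3.** *These quantities have the following properties.*

1. *We have $|x-p|<|x-q|$ if and only if $X_p<X_q$.*
2. *If $p$ is visible, then $1\le|y-p|^2\le1+2L^2/d$. The set of all $y$ from which $p$ is visible has measure at most $e^{L^2}$.*
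3. *The integral $c:=\int\omega_p\,d\mu(y)$ does not depend on $p$, and $c=1+o_L(1)+o_d(1)$.*
4. *We have $\int_{\{y:\ p\text{ not visible}\}}\Pr(X_p\le Z)\,d\mu(y)\le o_L(1)+o_d(1)$.*
5. *Let $a\in I$ and $|z|\le Z$, and let $N$ be standard normal. Both the density of $a+L^2/2+LN$ at $z$ and the probability that this variable is at most $z$ equal $(1+o_L(1))\,e^z\omega(a)$.*

*Proof.* Property 1 follows from

$$\tfrac d2\left(|x-p|^2-1\right)=X_p-\tfrac{L^2}{2}+\tfrac{L^2|g|^2}{2d},\tag{1}$$

and Property 2 is immediate from the definitions.

Under $\mu$, the level $a_p$ has density $(1+2a/d)^{d/2-1}$, which tends to $e^a$ uniformly on $I$. Completing the square gives

$$e^a\,\varphi\!\left(\frac{a-z+L^2/2}{L}\right)=e^z\,\varphi\!\left(\frac{a-z-L^2/2}{L}\right).\tag{2}$$

For $z=0$, this yields $c=1-2\Psi(\sqrt L)+o_d(1)$, which is Property 3.

For Property 4, fix $g$. By (1), the set of all $y$ with $X_p\le Z$ is a ball of measure at most $\exp(Z-L^2/2+L^2|g|^2/(2d))$. The expectation of this bound is

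$$e^{Z-L^2/2}(1-L^2/d)^{-d/2}=e^Z+o_d(1).$$

By (2), the points $y$ from which $p$ is visible contribute, up to $o_d(1)$,

$$\int_{-\infty}^Ze^z\int_I\frac1L\,\varphi\!\left(\frac{a-z-L^2/2}{L}\right)da\,dz\ \ge\ (e^Z-e^{-Z})\left(1-2\Psi(\sqrt L-1)\right)=e^Z-o_L(1).$$

Subtracting proves Property 4.

For Property 5, put $A:=a+L^2/2=L^2(1+O(L^{-1/2}))$. The density at $z$ is $\omega(a)\exp(Az/L^2-z^2/(2L^2))$, as claimed. The probability is $\Psi(t)$ for $t=(A-z)/L=L(1+o_L(1))$, and $\Psi(t)=(1+o_L(1))\varphi(t)/t$. ∎

### 3.3 Rare Gaussian Events

**Lemma 4.** *Let $T$ exceed a suitable absolute constant. Let $N_1,\dots,N_m$ be jointly Gaussian standard normal variables with arbitrary correlations $\rho_{jl}$. If $t_1,\dots,t_m\ge T$ and $\Lambda:=\sum_j\Psi(t_j)$, then*

$$\Pr(N_j<t_j\text{ for all }j)\ge e^{-\Lambda}-1/T .$$

*Proof.* We may assume $\Lambda\le\ln T$, since otherwise the bound is negative. Take fresh independent standard normal variables $N_j'$, and let

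$$F(\theta):=\Pr\left(\sqrt\theta\,N_j+\sqrt{1-\theta}\,N_j'<t_j\text{ for all }j\right).$$

This function is continuous on $[0,1]$. Put $\delta:=T^{-3/2}$.

First let $\theta=1-\delta$. Let $h_j$ be the conditional probability, given $N_1,\dots,N_m$, that the $j$th inequality fails. Then $\mathbb Eh_j=\Psi(t_j)$. Moreover, $\mathbb Eh_j^2$ is the probability that two standard normal variables of correlation $\theta$ are both at least $t_j$. We consider their sum and use $\Psi(s)\le\Psi(t)e^{-(s^2-t^2)/2}$ for $s\ge t\ge0$. This gives

$$\mathbb Eh_j^2\le\Psi\left(t_j\sqrt{2/(1+\theta)}\right)\le\Psi(t_j)\,e^{-\delta T^2/4}.$$

Since $0\le e^{-h}-(1-h)\le h^2/2$ on $[0,1]$, Jensen's inequality yields

$$F(1-\delta)=\mathbb E\prod_j(1-h_j)\ge\mathbb Ee^{-\sum_j h_j}-\tfrac12\sum_j\mathbb Eh_j^2\ge e^{-\Lambda}-\Lambda e^{-\sqrt T/4}.$$

Next let $1/2\le\theta<1$. Plackett's identity [14] states that

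$$F'(\theta)=\sum_{j<l}\rho_{jl}\,\varphi_2(t_j,t_l;\theta\rho_{jl})\,q_{jl}.$$

Here $\varphi_2(\cdot,\cdot;r)$ is the standard bivariate normal density with correlation $r$, and $q_{jl}\in[0,1]$ is a conditional probability. Only terms with $\rho_{jl}<0$ can be negative. For $0\le r<1$ and $s,t\ge1$, the inequality $(1-r^2)^{-1/2}\le\exp(r^2/(2(1-r^2)))$ gives

$$\varphi_2(s,t;-r)=\frac{1}{2\pi\sqrt{1-r^2}}\exp\left(-\frac{s^2+t^2+2rst}{2(1-r^2)}\right)\le\varphi(s)\varphi(t)e^{-rst}.$$

We also have $|\rho|e^{-\theta|\rho|st}\le1/(st)$ and $\varphi(t)/t\le2\Psi(t)$. Hence $F'(\theta)\ge-2\Lambda^2$. It follows that

$$F(1)\ge e^{-\Lambda}-e^{-\sqrt T/4}\ln T-2T^{-3/2}\ln^2T\ge e^{-\Lambda}-1/T.\qquad∎$$

## 4 Well-Spread Point Sets

In this section, we introduce the configurations that White will use. Black will use them too, on the part of the board where he does not take half cells.

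Throughout Sections 4 and 5, we fix $K\ge1$ and $0<\eta\le1/10$. We take $L$ sufficiently large in terms of $K$ and $\eta$, and then $d$ sufficiently large in terms of $K$, $\eta$ and $L$. These choices depend on nothing else.

### 4.1 Definition and Existence

Let $Q\subset\mathbb R^d$ be a bounded Borel set whose measure $\mu(Q)=n$ is a positive integer. A point of $Q$ is *inner* if the ball of radius $2$ around it lies in $Q$. We call $Q$ *thick* if its non-inner points have measure at most $\eta n$.

A set $W\subset Q$ of at most $n$ points is *well spread* if it has the following properties.

- **(P1)** Any two of its points have distance greater than $1/2$.
- **(P2)** Every ball of radius $r\in[1,3]$ contains at most $d^3r^d$ of its points.
- **(P3)** Apart from a set of measure $2\eta n$, every $y\in Q$ is inner and satisfies $|S(y)-1|\le\eta$, where $S:=\sum_{w\in W}\omega_w$.

**Lemma 5.** *Let $Q$ be thick, and let $P$ be a fixed set of at most $Kn$ points. Let $U$ consist of $n$ independent uniform points of $Q$. With probability at least $1-\eta$, the set $U$ has a well-spread subset whose distance from $P$ exceeds $1/2$.*

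*Proof.* Call $u\in U$ *bad* if another point of $U\cup P$ lies within distance $1/2$ of it, or if $u$ lies in a ball in which $U$ violates (P2). The first event has probability at most $(1+K)2^{-d}$.

Suppose that the second event occurs, for a ball with centre $q_0$ and radius $r$. Let $r'$ be the least multiple of $1/d$ with $r'\ge r+1/d$. Then $r'\le4$ and $(r')^d\le e^2r^d$. For every $q$ within distance $1/d$ of $q_0$, the ball of radius $r'$ around $q$ contains at least $d^3(r')^d/10$ points of $U\setminus\{u\}$. These centres $q$ have measure $d^{-d}$ and lie within distance $4$ of $u$.

For fixed $q$ and $r'$, the number of points in this ball is binomial with mean at most $(r')^d$. It reaches $d^3(r')^d/10$ with probability at most $(10e/d^3)^{d^3/10}\le e^{-d^2}$. We apply Markov's inequality to the measure of such centres and sum over $r'$. The second event thus has probability at most $(3d+1)(4d)^de^{-d^2}$. Hence a point is bad with probability $o_d(1)$.

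Let $W$ be the set of points that are not bad. It satisfies (P1) and (P2), and its distance from $P$ exceeds $1/2$. For an inner point $y$, the sum $\sum_{u\in U}\omega_u(y)$ has mean $c$ and variance at most $c/L$. Deleting a point changes this sum by a function of integral $c$. Therefore

$$\mathbb E\int_{y\text{ inner}}|S-1|\,d\mu\le\left(|c-1|+\sqrt{c/L}+o_d(1)\right)n\le\eta^3n .$$

With probability at least $1-\eta$, the integral is at most $\eta^2n$. In that case the inner points with $|S-1|>\eta$ have measure at most $\eta n$, and (P3) holds. ∎

### 4.2 Clusters and Regular Points

Now let $W$ be well spread in $Q$, and let $B\subset\mathbb R^d\setminus W$ be an arbitrary set of at most $Kn$ black points. The following notions depend on the base point $y$.

A visible black point $b$ is *attached* to a visible white point $w$ if $|b-w|\le d^{-1/4}$. By (P1), there is at most one such $w$. The other visible black points are *free*. A visible white point and the points attached to it form a *cluster*.

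We call $y\in Q$ *regular* if the following conditions hold.

- **(R1)** The point $y$ is inner and $|S(y)-1|\le\eta$.
- **(R2)** At most $M:=(1+K)e^{L^2}/\eta$ points of $W\cup B$ are visible.
- **(R3)** If $w\in W$ and $p\in W\cup B$ are visible and $|p-w|>d^{-1/4}$, then $\big||p-w|^2-2\big|\le d^{-1/4}$.
- **(R4)** If $b$ is attached to $w$, then $y$ has distance at least $d^{-3/4}$ from their bisector.

Condition (R3) says that, seen from $y$, a white point is almost orthogonal to every visible point outside its cluster. Black cannot prevent this on more than a small set.

**Lemma 6.** *The points of $Q$ that are not regular have measure at most $4\eta n$.*

*Proof.* By (P3), condition (R1) fails on a set of measure at most $2\eta n$. By Observation 3(2) and Markov's inequality, (R2) fails on a set of measure at most $\eta n$. It suffices to show that each $p\in W\cup B$ causes (R3) or (R4) to fail on a set of measure $o_d(1)$. Put $\rho^2:=1+2L^2/d\le5/4$.

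For (R3), consider $w\in W$ at distance $s>d^{-1/4}$ from $p$. If both are visible from $y$, then the squared distance from $y$ to their midpoint is at most $\rho^2-s^2/4$. In particular $s^2\le5$, and such points $y$ have measure at most $(\rho^2-s^2/4)^{d/2}$.

By (P2), at most $d^3$ white points have $s\le1$. Each contributes at most $e^{L^2-\sqrt d/8}$.

We sort the other white points by the value of $s$ into $2d$ intervals $(r-1/d,r]\subset(1,3]$. Each interval holds at most $d^3r^d$ points, and each of these satisfies $r^d\le e\,s^d$. If $|s^2-2|>d^{-1/4}$, then

$$s^2\left(\rho^2-\frac{s^2}4\right)=1-\frac{(s^2-2)^2}{4}+\frac{2L^2s^2}{d}\le1-\frac1{4\sqrt d}+\frac{10L^2}{d}.$$

So each interval contributes at most $e\,d^3e^{5L^2-\sqrt d/8}$. The total is $o_d(1)$.

For (R4), a black point has at most one white point within distance $d^{-1/4}$. The offending points $y$ therefore lie in a single slab of width $2d^{-3/4}$ and in a ball of radius $\rho$. The ratio of the volumes of the unit balls in dimensions $d-1$ and $d$ is at most $\sqrt d$. Hence these points have measure at most $2d^{-1/4}e^{L^2}=o_d(1)$. ∎

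## 5 The Score of a Well-Spread Set

We keep the sets $W$ and $B$ of Section 4.2. A visible white point is *lost* if some point attached to it is closer to $y$. Otherwise it is *kept*. Let $\hat\omega_w$ be the largest weight in the cluster of $w$, and define

$$\sigma:=\sum_{w\text{ lost}}\omega_w,\qquad \tau:=\sum_{b\text{ free}}\omega_b+\sum_{w\text{ visible}}(\hat\omega_w-\omega_w).$$

Thus $\sigma$ is the weight that Black takes from White, and $\tau$ is the weight that he adds to the competition. The half-cell argument shows that taking weight costs twice as much as adding it, wherever the black points are placed.

**Lemma 7.** *We have $\int(2\sigma+\tau)\,d\mu\le c\,|B|$.*

*Proof.* We assign a charge $\chi_b(y)$ to each black point $b$. It is $\omega_b$ if $b$ is free. It is $\omega_b+\omega_w$ if $b$ is attached to $w$ and is closer to $y$ than $w$ is. In all other cases it is $0$.

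The cluster of a kept point contributes nothing to $2\sigma+\tau$. The cluster of a lost point $w$ contributes $2\omega_w+(\omega_b-\omega_w)=\chi_b$, where $b$ is a member closest to $y$. Hence $2\sigma+\tau\le\sum_b\chi_b$, and it remains to show that $\int\chi_b\,d\mu=c$.

If no white point lies within distance $d^{-1/4}$ of $b$, then $\chi_b=\omega_b$ and we are done. Otherwise let $w$ be that white point, and let $Y$ be the set of all $y$ from which both $b$ and $w$ are visible. Outside $Y$ we have $\chi_b=\omega_b$.

The bisector of $b$ and $w$ cuts $Y$ into two halves, $Y_b$ on the side of $b$ and $Y_w$ on the side of $w$. Reflection in the bisector exchanges these halves, and it exchanges $\omega_b$ with $\omega_w$. Therefore

$$\int_Y\chi_b=\int_{Y_b}\omega_b+\int_{Y_b}\omega_w=\int_{Y_b}\omega_b+\int_{Y_w}\omega_b=\int_Y\omega_b .\qquad∎$$

Next we show that, near a regular point, White scores at least her remaining weight divided by the total weight, up to a small error.

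**Lemma 8.** *If $y$ is regular, then*

$$\Pr\big(x\in Q\cap D(W,B)\big)\ \ge\ \frac{S-\sigma}{S+\tau}-\eta-\sum_{b\in B\text{ not visible}}\Pr(X_b\le Z).$$

*Proof.* For a kept point $w$, let $E_w$ be the event that $X_w<Z$ and that $X_w<X_p$ for every visible point $p$ outside the cluster of $w$. These events are disjoint. Let $E$ be their union.

**Claim.** *We have $\Pr(E)\ge\frac{S-\sigma}{S+\tau}-\frac\eta2$.*

*Proof of the claim.* Fix a large $L$, and suppose that there are counterexamples with $d\to\infty$. By (R2), we may pass to a subsequence along which the visible points have a fixed number, fixed colours, fixed clusters and a fixed set of lost points. We may also assume that their levels converge in $I$ and that the covariances of their ranks converge. Then $S$, $\sigma$ and $\tau$ converge as well.

By Observation 3(2), visible points $p,q$ satisfy

$$L^{-2}\operatorname{Cov}(X_p,X_q)=\langle y-p,y-q\rangle=1-\tfrac12|p-q|^2+o_d(1).$$

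The ranks therefore converge in distribution to $X_p=a_p+L^2/2+LN_p$, where the $N_p$ are jointly Gaussian and standard normal. If $b$ is attached to $w$, then $N_b=N_w$. By (P1) and (R3), the variable $N_w$ is uncorrelated with every $N_p$ outside the cluster of $w$. Hence it is independent of the whole family of these variables. We know nothing about the correlations between free points.

The event $E$ is defined by strict inequalities. By the portmanteau theorem, the lower limit of $\Pr(E)$ is at least its probability for the limiting ranks. It thus suffices to prove that

$$\Pr(E)\ge\frac{S-\sigma}{S+\tau}-o_L(1)\tag{3}$$

for the limiting ranks.

Let $\gamma=o_L(1)$ bound the relative errors in Observation 3(5), and let $|z|\le Z$. All visible ranks exceed $z$ if and only if this holds for every free point and for one member of largest weight in each cluster. The weights of these points sum to $S+\tau$. Each of these conditions has the form $-N_p<t_p$ with $t_p\ge L/2$. Put $A:=(1+\gamma)(S+\tau)$, so that $A\ge1/2$. Lemma 4 gives

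$$\Pr(\text{all visible ranks exceed }z)\ge\exp(-Ae^z)-2/L .$$

The same bound holds for the ranks outside any one cluster. We condition on $X_w=z$, use independence, and sum over the kept points $w$. Their weights add up to $S-\sigma$, so

$$\Pr(E)\ge(1-\gamma)(S-\sigma)\int_{-Z}^Ze^z\left(\exp(-Ae^z)-\frac2L\right)dz .$$

Since $e^Z=\sqrt L$, the integral is at least $1/A-3/\sqrt L-2e^{-\sqrt L/2}$. As $0\le S-\sigma\le2$ and $(S-\sigma)/(S+\tau)\le1$, inequality (3) follows. ◁

It remains to compare a kept point $w$ with a point $b$ attached to it. By (R4),

$$a_b-a_w=d\,|b-w|\operatorname{dist}(y,\text{bisector})\ge d^{1/4}|b-w| .$$

The difference $X_b-X_w$ is normal with this mean and with standard deviation $L|b-w|$. Hence $\Pr(X_b\le X_w)\le\Psi(d^{1/4}/L)$, and there are at most $M$ such pairs. Moreover, $y$ is inner, so $\Pr(x\notin Q)\le\Pr(|g|>2d/L)\le L^2/d$. Together, these exceptional events have probability $o_d(1)\le\eta/2$.

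Suppose that $E$ occurs, that no exceptional event occurs, and that every invisible black point has rank greater than $Z$. Then some white point has smaller rank than all black points. By Observation 3(1), we have $x\in Q\cap D(W,B)$. ∎

Combining the two lemmas bounds the score of every possible reply.

**Theorem 9.** *Let $W$ be well spread in $Q$. Let $B$ be disjoint from $W$, with $|B|\le\kappa n$ and $\kappa\le K$. Then*

$$\mu(Q\cap D(W,B))\ge(1-f(\kappa)-9K\eta)\,n .$$

*If the distance between $B$ and $W$ exceeds $d^{-1/4}$, then $f(\kappa)$ can be replaced by $\kappa/(1+\kappa)$.*

*Proof.* Let $G$ be the set of regular points, and put $s:=\sigma/S\in[0,1]$ and $t:=\tau/S\ge0$ on $G$. For each fixed $g$, the map $y\mapsto x$ preserves $\mu$. Integrating Lemma 8 over $G$ and using Observation 3(4), we obtain

$$\mu(Q\cap D(W,B))\ge\int_G\frac{1-s}{1+t}\,d\mu-2\eta n .$$

For $m\ge1$, convexity gives $1/(1+t)\ge(2m-1-t)/m^2$. If $m\le3/2$ or $s=0$, it follows that

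$$\frac{1-s}{1+t}\ge\frac{2m-1-(2m-1)s-t}{m^2}\ge\frac{2m-1-(2s+t)}{m^2}.\tag{4}$$

By Lemma 7 and (R1),

$$\int_G(2s+t)\,d\mu\le\frac{c\,\kappa n}{1-\eta}\le(\kappa+3K\eta)\,n .$$

By Lemma 6, we have $\mu(G)\ge(1-4\eta)n$. As $0<(2m-1)/m^2\le1$, we conclude that

$$\mu(Q\cap D(W,B))\ge\left(\frac{2m-1-\kappa}{m^2}-9K\eta\right)n .$$

The choice $m=1+\kappa$ makes the fraction equal to $1/(1+\kappa)$. This choice is allowed if $\kappa\le1/2$. It is also allowed if no black point is ever attached, because then $s=0$. For $1/2\le\kappa\le2$, the choice $m=3/2$ gives $(8-4\kappa)/9=1-f(\kappa)$. For $\kappa>2$, the first assertion is trivial. ∎

For $m=3/2$, inequality (4) is tight at $(s,t)=(1,0)$ and at $(s,t)=(0,1/2)$. This suggests Black's strategy: in each place, he should either take all half cells or scatter points at half of White's density.

Scattered points are evaluated by exchanging the roles of the players. Lemma 5 and the second part of Theorem 9 give the following.

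**Corollary 10.** *Let $Q$ be thick with $\mu(Q)=n$. Let $P$ be any fixed set of at most $\kappa n$ points, where $\kappa\le K$. If $U$ consists of $n$ independent uniform points of $Q$, then*

$$\mathbb E\,\mu(Q\cap D(U,P))\ge\left(\frac1{1+\kappa}-10K\eta\right)n .$$

## 6 The Value of the Game

We first treat uniform demand in a cube. From now on, $o(1)$ and $o(n)$ refer to $n\to\infty$ in a fixed dimension. They are uniform over the opponent's choices.

**Theorem 11.** *Let $0<\kappa<2$ and $0<\varepsilon<1$. If $d$ is sufficiently large, then the following hold for uniform demand in a cube $C\subset\mathbb R^d$ and all sufficiently large $n$.*

1. *White has a set of at most $n$ points against which every black set $B$ scores at most $f(|B|/n)+\varepsilon$.*
2. *Against any $n$ white points, Black can score at least $f(\kappa)-\varepsilon$ with at most $\kappa n+o(n)$ points.*

*Proof.* For Part 1, take $K=2$ and $\eta=\varepsilon/18$, and scale $C$ to have measure $n$. For large $n$, the scaled cube is thick. By Lemma 5 it contains a well-spread set, and Theorem 9 applies. If $|B|>2n$, there is nothing to prove.

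For Part 2, put $\alpha:=\max\{0,(2\kappa-1)/3\}<1$ and $\lambda:=\min\{\kappa,1/2\}$. Then

$$2\alpha+\lambda(1-\alpha)=\kappa,\qquad \alpha+(1-\alpha)\frac{\lambda}{1+\lambda}=f(\kappa).\tag{5}$$

Let $W$ be White's set.

**Claim.** *Using at most two hyperplanes, we can split $C$ into parts $A$ and $Q$ so that $A$ has a fraction $\alpha$ of the volume and $\big||W\cap A|-\alpha n\big|\le2$.*

*Proof of the claim.* For $\alpha=0$, take $A=\varnothing$. Otherwise choose a linear functional $\ell$ that is injective on $W$. For $x\in C$, let $u(x)\in[0,1]$ be the fraction of $C$ on which $\ell\le\ell(x)$. For $t\in[0,1)$, let $A_t$ consist of all $x\in C$ for which $u(x)-t$ lies in $[0,\alpha)$ modulo $1$.

Each $A_t$ has the required volume. The step function $t\mapsto|W\cap A_t|$ has mean $\alpha n$. Its jumps have size at most $2$, because at most two white points have the same value of $u$ modulo $1$. Hence some $A_t$ is as required. ◁

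Black now places three groups of points.

First, he applies Lemma 1 to $W\cap A$. With at most $2\alpha n+4$ points, he wins the cells of these white points up to a fraction $o(1)$ of $C$.

Second, he places $n':=\lfloor\lambda(1-\alpha)n\rfloor$ points in $Q$. They face the set $P:=W\cap Q$, which has at most $(1/\lambda+o(1))n'$ points. Take $K=2/\lambda$ and $\eta=\varepsilon/(20K)$, and scale so that $\mu(Q)=n'$. Every non-inner point of $Q$ is within scaled distance $2$ of the boundary of $C$ or of one of the two hyperplanes. Hence $Q$ is thick for large $n$, whatever $W$ is. By Corollary 10, some $n'$ points of $Q\setminus W$ beat $P$ on a fraction at least $\lambda/(1+\lambda)-\varepsilon/2-o(1)$ of $Q$.

Third, he places guards in $C$. By Observation 2, White can now win a point of $A$ or $Q$ only with a white point in the same part, except within distance $r_n$ of the two hyperplanes. This exceptional set is a fraction $o(1)$ of $C$.

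By (5), Black has used at most $\kappa n+o(n)$ points, and he scores at least $f(\kappa)-\varepsilon/2-o(1)$. ∎

The concavity of $f$ carries this over to arbitrary densities and gives our main theorem.

**Theorem 12.** *For all $\kappa>0$ and $\varepsilon>0$, there is a $d_0$ with the following property. For every $d\ge d_0$, every board $R\subseteq\mathbb R^d$, and every demand distribution $\nu$ with a density on the interior of $R$, we have*

$$|v(n,\lfloor\kappa n\rfloor)-f(\kappa)|\le\varepsilon\qquad\text{for all sufficiently large }n .$$

*Proof.* We may assume $\varepsilon<1$, and it suffices to prove the bound with $4\varepsilon$. Choose $\kappa'$ with $0<\kappa'<\min\{\kappa,2\}$ and $f(\kappa')\ge f(\kappa)-\varepsilon$. Let $d$ be large enough for Theorem 11 with $\kappa'$ and $\varepsilon$.

We approximate the density of $\nu$ in $L^1$ by a step function. This gives disjoint closed cubes $C_1,\dots,C_N\subset R$ and masses $\nu_i>0$ with sum $1$, such that the mixture $\nu'$ of the uniform distributions on the $C_i$ with these masses differs from $\nu$ by at most $\varepsilon$ on every Borel set. We compute scores with respect to $\nu'$.

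*White's strategy.* White places guards in every cube. In addition, she plays the set from Theorem 11(1) in $C_i$, with $n_i:=\lfloor\nu_i(n-N\lceil\sqrt n\rceil)\rfloor$ points. Suppose that Black puts $k_i$ points in $C_i$. By Observation 2, his points outside $C_i$ win only a fraction $o(1)$ of $C_i$. Since $f$ is concave and non-decreasing, and $\nu_i/n_i=(1+o(1))/n$, he scores at most

$$\sum_i\nu_if(k_i/n_i)+\varepsilon+o(1)\le f\Big(\sum_i\nu_ik_i/n_i\Big)+\varepsilon+o(1)\le f(\kappa)+\varepsilon+o(1).$$

*Black's strategy.* Black adds imaginary white points until every cube contains at least $\lceil\sqrt n\rceil$ white points. Let $n_i$ be the resulting number in $C_i$. In each cube he places guards and follows Theorem 11(2) with the ratio $\kappa'$. For large $n$, this takes at most

$$\sum_i(\kappa'n_i+o(n_i))+N\lceil\sqrt n\rceil\le\kappa'n+o(n)\le\lfloor\kappa n\rfloor$$

points. By Observation 2, white points outside $C_i$ affect only a fraction $o(1)$ of $C_i$. So Black wins a fraction at least $f(\kappa')-\varepsilon-o(1)$ of every cube.

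Returning from $\nu'$ to $\nu$ changes both bounds by at most $\varepsilon$. ∎

**Corollary 13.** *As first $n$ and then $d$ tends to infinity, $v(n,n)$ tends to $5/9$, in the sense of Theorem 12. For fixed $\kappa$, large $d$ and sufficiently large $n$, Black can secure more than half of the demand with $\lfloor\kappa n\rfloor$ points if $\kappa>7/8$. If $\kappa<7/8$, White can secure more than half.*

*Proof.* We have $f(1)=5/9$ and $f(7/8)=1/2$, and $f$ is strictly increasing on $[0,2]$. ∎

The results also show what it is worth to move second. If both players move simultaneously in a cube, then by Corollary 10 random play guarantees Black an expected share of $\kappa/(1+\kappa)$ and White one of $1/(1+\kappa)$, in the same limit. Seeing White's points therefore helps Black asymptotically if and only if $\kappa>1/2$.

## 7 Open Problems

Our theorem is asymptotic, and it does not determine the value in any fixed dimension. The plane is the most interesting case. What is Black's limiting share there, and is the hexagonal pattern optimal for White?

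The compactness argument in Lemma 8 gives no rate of convergence. How fast does the value approach $5/9$, and does it do so monotonically in $d$? Our strategies also need $n$ to be very large in terms of $d$. What happens when $n$ is polynomial in $d$?

Finally, the proof uses Euclidean geometry both in the reflection of Lemma 7 and in the orthogonality of Lemma 6. It would be interesting to know which other norms lead to the same function $f$.
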